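\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tail}{\underline{\nu}}

\begin{document}

\title[Quantization and mean regularity on one grid]{From mean regularity to
functional quantization on a single grid, with an application to L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E99, 60G51, 94A29}
\keywords{Functional quantization, mean regularity, rounding, L\'evy process}

\begin{abstract}
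We give a short proof of the theorem of Luschgy and Pag\`es that bounds the
functional quantization error of a process in terms of its modulus of continuity in
$L^\rho(\PP)$. The path is sampled on one uniform grid and rounded, with a step
given by its own mean increment, and the resulting step functions are counted. The
proof needs no basis expansion, Pierce lemma or bit allocation, and it treats all
$\rho>0$ at once. It also gives a better rate than the original one when the modulus
is slowly varying. As an application, we recover the rates that the same authors
obtained for L\'evy processes with positive Blumenthal--Getoor index.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following principle: if the increments of a process over a
time $h$ have size $\varphi(h)$ in $L^\rho(\PP)$, then $N$ deterministic paths
suffice to approximate the process with a mean error of order $\varphi(1/\log N)$.
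It is the subject of the main theorem of Luschgy and Pag\`es
\cite[Theorem~1]{LP08}, and our aim is to prove that theorem by elementary means.

We begin with the definition. Let $X=(X_t)_{t\in[0,T]}$ be a real bimeasurable
process on $(\Omega,\mathcal A,\PP)$ whose paths lie almost surely in
$L^p_T=L^p([0,T],dt)$, where $0<p<\infty$. For $r>0$, its $N$th quantization error is
\begin{equation}\label{def}
e_{N,r}(X,L^p_T)=\inf\Bigl\{\Bigl(\E\min_{a\in\alpha}|X-a|_{L^p_T}^r\Bigr)^{1/r}:
\alpha\subset L^p_T,\ 1\le\operatorname{card}(\alpha)\le N\Bigr\}.
\end{equation}
In particular, $e_{N,r}(X,L^p_T)^r\le\E|X-\widehat X|^r_{L^p_T}$ for any random
element $\widehat X$ of $L^p_T$ that takes at most $N$ values.

In $\R^d$, the analogous error typically decays like $N^{-1/d}$ (see \cite{GL}). For
processes the usual scale is logarithmic. For instance, fractional Brownian motion
with Hurst index $H$ has the rate $(\log N)^{-H}$ when $p\ge1$ (see
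\cite{LP02,LP04,DS}). Luschgy and Pag\`es discovered that the upper bound in such
results depends only on moments of increments.

Their theorem reads as follows. Let $\rho>0$ and let $X_t\in L^\rho(\PP)$ for all $t$.
Let $\varphi:\R_+\to[0,\infty]$ be nondecreasing, with $\varphi(0+)=0$, and regularly
varying at $0$ with index $b\ge0$. This means that $\varphi(x)$ is positive and finite
for small $x>0$, and that $\varphi(\lambda x)/\varphi(x)\to\lambda^b$ as $x\to0$ for
each $\lambda>0$. Assume that
\begin{equation}\label{L}
\E|X_t-X_s|^\rho\le\varphi(|t-s|)^\rho,\qquad s,t\in[0,T].
\end{equation}
When $\rho<1$, assume that $X$ is c\`adl\`ag and satisfies the stronger inequality
\begin{equation}\label{Lsup}
\E\sup_{t\le s\le(t+h)\wedge T}|X_s-X_t|^\rho\le\varphi(h)^\rho,
\qquad t\in[0,T],\ h\in(0,T].
\end{equation}
Then, for $r,p\in(0,\rho)$ and $N\ge2$,
\begin{equation}\label{LPbound}
e_{N,r}(X,L^p_T)\le C
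\begin{cases}
\varphi(1/\log N)&\text{if } b>0,\\
\psi(1/\log N)&\text{if } b=0,
\end{cases}
\qquad
\psi(x)=\Bigl(\int_0^x\varphi(\xi)^{r\wedge1}\,\frac{d\xi}{\xi}\Bigr)^{1/(r\wedge1)},
\end{equation}
where the integral is assumed to converge if $b=0$.

The proof in \cite{LP08}, also outlined in \cite{Pa}, is the only proof of the full
statement that we know. It expands $X$ in the Haar basis and quantizes each
coefficient by means of the Pierce lemma. It then distributes the budget $N$ among
the coefficients through an integer allocation problem, whose asymptotics come from
\cite{LP02}. The ranges $\rho>1$ and $\rho\le1$ are treated separately. The function
$\psi$ arises from adding up the errors of all the dyadic levels.

We use one level only. We sample $X$ on a grid with $n$ intervals, where $n$ is of
order $\log N$, and round the samples to multiples of a step $Q$. The point is to let
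$Q$ depend on the path: it is essentially the $\ell^\rho$-mean of the $n$ increments.
Measured in units of $Q$, the rounded increments then have a bounded $\ell^\rho$-mean
\emph{for every path}, so they can be chosen in only $C^n$ ways. The rounding error is
at most $Q$, and \eqref{L} bounds $\E Q^\rho$ by linearity of expectation. This gives
the rate $\varphi(1/\log N)$ for all $b\ge0$. Neither \eqref{Lsup} nor the convergence
of the integral in \eqref{LPbound} is needed, and $p=\rho$ is allowed. (For power
functions $\varphi$, the result is already stated without \eqref{Lsup} in \cite{Pa}.)

The devices that we combine are known. Rounding a function on a grid and counting the
successive differences is the method of Kolmogorov and Tikhomirov \cite{KT} for the
entropy of H\"older classes. Dereich and Scheutzow \cite[Section~6]{DS} code the
samples of fractional Brownian motion in a similar way. Transmitting a scale
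separately from a normalized signal is known in source coding as gain--shape or
forward adaptive quantization \cite{GG}. In a related spirit, Dereich \cite{De} passes
from entropy estimates to quantization rates using a higher moment of a stronger
norm. Aurzada and Dereich \cite{AD} quantize L\'evy processes by lattice-valued step
functions. As we do below, they send atypical paths to $0$ and apply H\"older's
inequality. More recently, He and Yuan \cite{HY} treated It\^o processes in the
supremum norm, using adaptive dyadic partitions and a localization in the size of the
coefficients. Our contribution is the observation that, with the above choice of $Q$,
a fixed grid and \eqref{L} alone are enough.

Section~\ref{main} contains the whole proof of the theorem and uses no outside
result. In Section~\ref{levy}, which is not needed for that proof, we deduce the
rates for L\'evy processes in \cite[Theorem~2]{LP08}.

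\begin{notation}\leavevmode
\begin{itemize}
\item $|f|_{L^p_T}=(\int_0^T|f(t)|^p\,dt)^{1/p}$ and $\|Y\|_r=(\E|Y|^r)^{1/r}$, for all
$p,r>0$.
\item $\lfloor x\rfloor$ is the largest integer not exceeding $x$.
\item $C$ is a finite constant, independent of $n$ and $N$, whose value can change
between occurrences.
\item In place of the triangle inequality we use
$(x_1+\dots+x_m)^\rho\le m^\rho(x_1^\rho+\dots+x_m^\rho)$, which holds for all
$x_i\ge0$ and all $\rho>0$.
\end{itemize}
\end{notation}

\section{Mean regularity and quantization error: the upper bound by rounding}
\label{main}

We first record a standard count of lattice points.

\begin{lemma}\label{count}
Let $\rho,c>0$ and $K=e^{c}\sum_{j\in\Z}e^{-|j|^\rho}<\infty$. For every $n\ge1$, at
most $K^n$ vectors $d\in\Z^n$ satisfy $\sum_{k=1}^n|d_k|^\rho\le cn$.
\end{lemma}

\begin{proof}
Each such vector contributes at least $1$ to
$\sum_{d\in\Z^n}\exp(cn-\sum_k|d_k|^\rho)=K^n$.
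\end{proof}

Instead of regular variation, we only assume a doubling condition: for some $x_0>0$
and $D\ge1$,
\begin{equation}\label{doubling}
0<\varphi(2x)\le D\varphi(x)<\infty,\qquad 0<x\le x_0.
\end{equation}
A function that is regularly varying with index $b\ge0$ satisfies this with
$D=2^b+1$.

\begin{theorem}\label{thm}
Let $\rho>0$, and let $X$ be a bimeasurable process with $X_t\in L^\rho(\PP)$ for all
$t\in[0,T]$. Suppose that \eqref{L} holds for a nondecreasing function $\varphi$
satisfying \eqref{doubling}. Then, for every $r\in(0,\rho)$ and $p\in(0,\rho]$,
\[
e_{N,r}(X,L^p_T)\le C\varphi(1/\log N),\qquad N\ge2.
\]
\end{theorem}

The theorem follows from an estimate on a single grid.

\begin{proposition}\label{onegrid}
Let $0<r<\rho$ and $\kappa=\min(1,\rho/r-1)$. There are an integer $M=M(\rho)\ge2$ and
a constant $C=C(r,\rho,T)$ with the following property. For every $n\ge1$ and every
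bimeasurable process $X$ with $B:=\sup_t\|X_t\|_\rho<\infty$,
\[
e_{M^n,r}(X,L^\rho_T)\le C\,(w_n+2^{-\kappa n}B),
\qquad\text{where } w_n:=\sup_{|t-s|\le T/n}\|X_t-X_s\|_\rho .
\]
\end{proposition}

\begin{proof}
The case $B=0$ is trivial, so by homogeneity we may assume that $B=1$.

\smallskip
\textsc{Step 1} (The quantizer). Put $t_k=kT/n$ and
\[
V=\Bigl(\frac1n\sum_{k=1}^n|X_{t_k}-X_{t_{k-1}}|^\rho\Bigr)^{1/\rho},
\qquad\text{so that}\qquad \E V^\rho\le w_n^\rho\le2^{\rho+1}.
\]
Let $Q$ be the multiple of $2^{-n}$ such that $V<Q\le V+2^{-n}$. Let
$Z_k=\lfloor X_{t_k}/Q\rfloor$ for $0\le k\le n$, and let $A=\{V<2^n,\ |X_0|<2^n\}$.
Define
\[
\widehat X_t=QZ_k\one_A,\qquad t\in[t_k,t_{k+1}),\quad 0\le k<n.
\]

\textsc{Step 2} (Its size). On $A$, the path $\widehat X$ is determined by $Q$, $Z_0$
and the integers $d_k=Z_k-Z_{k-1}$, $1\le k\le n$. On this event,
$2^nQ\in\{1,\dots,4^n\}$ and $-4^n\le Z_0<4^n$. Moreover,
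$|d_k|\le1+|X_{t_k}-X_{t_{k-1}}|/Q$, and hence
\[
\sum_{k=1}^n|d_k|^\rho\le2^\rho\bigl(n+nV^\rho/Q^\rho\bigr)\le2^{\rho+1}n.
\]
By Lemma~\ref{count} with $c=2^{\rho+1}$, at most $4^n\cdot(2\cdot4^n)\cdot K^n$
triples $(Q,Z_0,d)$ obey these constraints. One of them, $(2^{-n},0,0)$, gives the
zero path, which is the value of $\widehat X$ on $A^c$. So $\widehat X$ takes at most
$M^n$ values, where $M$ is any fixed integer with $M\ge32K$.

\smallskip
\textsc{Step 3} (Its error). Let $R=|X-\widehat X|_{L^\rho_T}$. On $A$, for
$t\in[t_k,t_{k+1})$,
\[
|X_t-\widehat X_t|\le|X_t-X_{t_k}|+Q\le|X_t-X_{t_k}|+V+2^{-n}.
\]
Raising this to the power $\rho$ and integrating over $[0,T]\times A$ gives
\[
\E(R^\rho\one_A)\le3^\rho T\,(2w_n^\rho+2^{-n\rho}).
\]
On $A^c$ we have $R=|X|_{L^\rho_T}$, so $\E(R^\rho\one_{A^c})\le T$. By Markov's
inequality,
\[
\PP(A^c)\le2^{-n\rho}(\E V^\rho+\E|X_0|^\rho)\le C2^{-n\rho}.
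\]
H\"older's inequality now yields
\[
\E R^r\le\bigl(\E(R^\rho\one_A)\bigr)^{r/\rho}+T^{r/\rho}\,\PP(A^c)^{1-r/\rho}
\le C\bigl(w_n^r+2^{-nr}+2^{-n(\rho-r)}\bigr),
\]
and it remains to take the $r$th root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Since $|f|_{L^p_T}\le T^{1/p-1/\rho}|f|_{L^\rho_T}$, it is enough to consider
$p=\rho$. Every $t\in[0,T]$ is within $x_0$ of a point of some fixed finite subset of
$[0,T]$, so \eqref{L} shows that $B=\sup_t\|X_t\|_\rho$ is finite. Thus each
$e_{N,r}(X,L^\rho_T)$ is finite. As $\varphi>0$ on $(0,\infty)$, we may assume that $N$
is large.

Write $D=2^a$. Iterating \eqref{doubling} gives
\begin{equation}\label{poly}
\varphi(y)\le D\,(y/x)^a\varphi(x),\qquad 0<x\le y\le x_0.
\end{equation}
Take $n=\lfloor\log N/\log M\rfloor$, so that $M^n\le N$. By \eqref{poly} with $y=x_0$
and $x=T/n$, we have $2^{-\kappa n}\le Cn^{-a}\le C\varphi(T/n)$. Since
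$w_n\le\varphi(T/n)$, Proposition~\ref{onegrid} gives
\[
e_{N,r}(X,L^\rho_T)\le C\varphi(T/n)\le C\varphi(1/\log N).
\]
The last inequality follows from $T/n\le C/\log N$, the monotonicity of $\varphi$ and
\eqref{poly}.
\end{proof}

\begin{corollary}[Luschgy and Pag\`es]
Under the assumptions recalled in the Introduction, \eqref{LPbound} holds. When
$b=0$, one even has $e_{N,r}(X,L^p_T)=o(\psi(1/\log N))$.
\end{corollary}

\begin{proof}
Those assumptions imply \eqref{L} and \eqref{doubling}, so Theorem~\ref{thm} applies.
This settles the case $b>0$. Let $b=0$ and $s=r\wedge1$. For each $\lambda>1$,
\[
\psi(x)^s\ge\int_{x/\lambda}^x\varphi(\xi)^s\,\frac{d\xi}{\xi}
\ge\varphi(x/\lambda)^s\log\lambda=(1+o(1))\,\varphi(x)^s\log\lambda
\qquad\text{as }x\to0.
\]
Hence $\varphi=o(\psi)$ at $0$. Small values of $N$ affect only the constant, because
$\psi>0$.
\end{proof}

\begin{remarks}
\emph{The slowly varying case.} Let $\varphi(x)=(\log(1/x))^{-\beta}$ near $0$.
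Theorem~\ref{thm} gives the rate $(\log\log N)^{-\beta}$ for every $\beta>0$. The
bound \eqref{LPbound} requires $\beta>1/(r\wedge1)$ and gives
$(\log\log N)^{-\beta+1/(r\wedge1)}$.

\emph{The codebook.} Apart from the normalizing factor $B$, the set of step functions
counted in Step~2 depends only on $n$, $\rho$ and $T$. The quantizer is computed from
$n+1$ samples of the path in $O(n)$ operations on real numbers, with no further
knowledge of the law of $X$.
\end{remarks}

\section{Application to L\'evy processes}\label{levy}

Let $X$ be a L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$.
Following \cite{LP08}, write $\tail(u)=\nu([-u,u]^c)$ and
\[
\underline\theta=\inf\Bigl\{\theta>0:\int_{|x|\le1}|x|^\theta\nu(dx)<\infty\Bigr\},
\qquad
r^*=\sup\Bigl\{r>0:\int_{|x|>1}|x|^r\nu(dx)<\infty\Bigr\}.
\]
We assume that $r^*>0$. For $\rho\in(0,r^*)$ and $u>0$, put
\[
F_\rho(u)=\frac{\sigma^2}{u^2}+\int_{|x|\le u}\Bigl|\frac xu\Bigr|^2\nu(dx)
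+\int_{|x|>u}\Bigl|\frac xu\Bigr|^\rho\nu(dx)<\infty .
\]

\subsection{A general bound}
Proposition~\ref{onegrid} involves only one time scale. We may therefore truncate the
jumps at a single level and remove a drift that depends on this level. This
decomposition is the one used by Aurzada and Dereich \cite{AD}. For $p\ge1$, and under
an additional condition on $\nu$, they prove a sharper bound than the next one, with
a logarithm in place of the power $\rho$.

\begin{theorem}\label{thmlevy}
Let $0<r<\rho<r^*$ and $0<p\le\rho$. If the numbers $u_N>0$ satisfy
$F_\rho(u_N)=O(\log N)$, then $e_{N,r}(X,L^p_T)=O(u_N)$.
\end{theorem}

\begin{proof}
As before, we may take $p=\rho$ and $N$ large. Put $u=u_N$ and
$n=\lfloor\log N/\log M\rfloor$. There is a constant $c$, independent of $N$, such
that $tF_\rho(u)\le c$ for all $t\le T/n$. By the L\'evy--It\^o decomposition
\cite[Theorem~19.2]{Sato}, there is $a_u\in\R$ such that
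\[
Y_t:=X_t-a_ut=S_t+J_t .
\]
Here $J$ is the sum of the jumps of modulus greater than $u$, and $S$ is the Brownian
part plus the compensated sum of the other jumps.

Let $t\le T/n$. Since $e^y-1-y\le y^2$ for $|y|\le1$, the exponential moment formula
\cite[Theorem~25.17]{Sato} gives
\[
\log\E e^{\pm S_t/u}=\frac{t\sigma^2}{2u^2}
+t\int_{|x|\le u}\Bigl(e^{\pm x/u}-1\mp\frac xu\Bigr)\nu(dx)\le c .
\]
Hence $\E|S_t|^\rho\le Cu^\rho$. Next, $J=0$ if $\tail(u)=0$. Otherwise
$J_t=U_1+\dots+U_P$, where $P$ is Poisson with mean $m=t\tail(u)\le c$, and the $U_i$
are i.i.d.\ with law $\one_{\{|x|>u\}}\nu(dx)/\tail(u)$, independent of $P$. We have
$\E P^{\rho+1}\le m\sum_{k\ge1}k^{\rho+1}c^{k-1}/k!=Cm$, and so
\[
\E|J_t|^\rho\le\E P^{\rho+1}\,\E|U_1|^\rho
\le Ct\int_{|x|>u}|x|^\rho\nu(dx)\le Cu^\rho .
\]

The increments of $Y$ are stationary, so $Y$ satisfies $w_n\le Cu$. For $t\le T$, the
variable $Y_t$ is a sum of $n$ increments over intervals of length $t/n$, so $Y$ also
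satisfies $B\le Cn^{1+1/\rho}u$. The error \eqref{def} is invariant under
deterministic translations, and Proposition~\ref{onegrid} gives
\[
e_{N,r}(X,L^\rho_T)=e_{N,r}(Y,L^\rho_T)
\le Cu\,(1+n^{1+1/\rho}2^{-\kappa n})\le Cu.\qedhere
\]
\end{proof}

\subsection{Explicit rates}

\begin{corollary}\label{corlevy}
For $r,p\in(0,2\wedge r^*)$, one always has $e_{N,r}(X,L^p_T)=O((\log N)^{-1/2})$.
Suppose now that $\sigma=0$.
\begin{enumerate}
\item[(a)] Let $\theta\in(0,2)$ and $r,p\in(0,\theta\wedge r^*)$. If
$\tail(u)=O(u^{-\theta})$ as $u\to0$, then
\[
e_{N,r}(X,L^p_T)=O\bigl((\log N)^{-1/\theta}\bigr).
\]
\item[(b)] Let $\theta\in(0,2)$ and $r,p\in(0,\theta\wedge r^*)$. Suppose that $\tail$
is regularly varying at $0$ with index $-\theta$, so that
$\ell(t)=t\,\tail(t^{1/\theta})$ is slowly varying. Then, for each
$\gamma\in(0,\theta)$,
\[
e_{N,r}(X,L^p_T)=O\bigl((\log N)^{-1/\theta}\lambda_\gamma(1/\log N)\bigr),
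\qquad\lambda_\gamma=\max(\ell^{1/2},\ell^{1/\gamma}).
\]
\item[(c)] If $\underline\theta\le r<r^*$ and $0<p\le r$, then
$e_{N,r}(X,L^p_T)=O((\log N)^{-1/r+\eta})$ for every $\eta>0$.
\end{enumerate}
\end{corollary}

This contains \cite[Theorem~2]{LP08}. Each of the two hypotheses in part (a) of that
theorem implies $\tail(u)=O(u^{-\underline\theta})$, and the case
$\underline\theta=2$ is our first assertion. In its part (b), the index of regular
variation is necessarily $-\underline\theta$ (see \cite{BG}), and the factor
$\Lambda_\gamma$ appearing there is at least $\lambda_\gamma$. Its part (d) concerns
$\underline\theta=1$, which needs no special treatment here.

\begin{proof}
In each case we apply Theorem~\ref{thmlevy}. If $r\vee p<\rho<2\wedge r^*$, then
$F_\rho(u)\le u^{-2}F_\rho(1)$ for $u\le1$. The first assertion follows with
$u_N=(\log N)^{-1/2}$.

For (a) and (b), choose $\rho\in(r\vee p,\theta\wedge r^*)$. By Fubini's theorem,
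\begin{equation}\label{tailform}
F_\rho(u)=2u^{-2}\int_0^ux\,\tail(x)\,dx
+\rho u^{-\rho}\int_u^\infty x^{\rho-1}\tail(x)\,dx ,
\end{equation}
and the last integral converges at infinity because $\rho<r^*$. In case (a), this
gives $F_\rho(u)=O(u^{-\theta})$, and we take $u_N=(\log N)^{-1/\theta}$.

In case (b), Karamata's theorem \cite[Theorem~1.5.11]{BGT} shows that the two
integrals in \eqref{tailform} are equivalent, as $u\to0$, to $u^2\tail(u)/(2-\theta)$
and $u^\rho\tail(u)/(\theta-\rho)$. Thus $F_\rho(u)=O(\tail(u))$. Since
$\gamma<\theta<2$, Potter's bound \cite[Theorem~1.5.6]{BGT} gives
\[
\tail(\lambda v)\le2\max(\lambda^{-\gamma},\lambda^{-2})\,\tail(v)
\]
whenever $v$ and $\lambda v$ are small enough. Put $t=1/\log N$, $v=t^{1/\theta}$,
$\lambda=\lambda_\gamma(t)$ and $u_N=\lambda v$. Then $u_N\to0$, as $\ell$ is slowly
varying. Also $\max(\lambda^{-\gamma},\lambda^{-2})\le1/\ell(t)$ and
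$\tail(v)=\ell(t)/t$. Hence $\tail(u_N)\le2\log N$ for large $N$, as required.

For (c), choose $\rho\in(r,r^*)$ with $1/\rho\ge1/r-\eta$. Since
$\rho>\underline\theta$, we have, for $u\le1$,
\[
F_\rho(u)\le u^{-(\rho\wedge2)}\int_{|x|\le1}|x|^{\rho\wedge2}\nu(dx)
+u^{-\rho}\int|x|^\rho\nu(dx)\le Cu^{-\rho}.
\]
We take $u_N=(\log N)^{-1/\rho}$.
\end{proof}

\end{document}
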